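\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Vector fields on $S^6$ and torus fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complex structure on $S^6$ or, more generally, a compact
complex threefold with $b_1=b_2=0$ and $b_3\neq2$. It is shown that if
$X$ has two linearly independent holomorphic vector fields, then $X$ is
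fibred in tori over $\PP_1$ and $\Aut^0(X)$ acts by translations of the
fibres. Hence $X$ is never almost homogeneous, whatever its algebraic
dimension. In algebraic dimension zero one obtains the optimal bound
$h^0(TX)\leq1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The question behind this paper is the following: how symmetric can a
complex structure $X$ on the sphere $S^6$ be?

Huckleberry, Kebekus and Peternell \cite{HKP00} gave the answer that
$X$ is not almost homogeneous and that $h^0(TX)\leq2$. They relied on
the assertion of \cite{CDP98} that the algebraic dimension $a(X)$ must
vanish. That assertion has turned out to be false: Alp\"oge and Claude
constructed complex structures on $S^6$ which are fibred in tori over
$\PP_1$, see \cite{AC26,Eng26}. The results of \cite{HKP00} are thus
proved only under the hypothesis $a(X)=0$, compare \cite{LRS}. Under
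this hypothesis $h^0(TX)\leq2$ appears to be the best known bound,
except that Peternell \cite[3.3]{Pet26} obtains $h^0(TX)\leq1$ when $X$
contains no curves.

Our main result needs no hypothesis on meromorphic functions or curves.

\begin{thm}\label{main}
Let $X$ be a connected compact complex threefold with $b_1=b_2=0$ and
$b_3\neq2$, for instance a complex structure on $S^6$.
\begin{enumerate}
\item If $h^0(TX)\geq2$, then $a(X)=1$, the algebraic reduction is a
holomorphic map $X\to\PP_1$ whose general fibre is a torus, and
$\Aut^0(X)$ acts by translations of these tori.
\item In all cases $\Aut^0(X)\cong\C^k$ or $\C^*\times\C^k$ for some
$k\geq0$.
\end{enumerate}
\end{thm}

\begin{cor}
$X$ is not almost homogeneous.
\end{cor}

\begin{cor}\label{bound}
If $a(X)=0$, then $h^0(TX)\leq1$.
\end{cor}

This bound is optimal for every admissible $b_3$. Indeed, Viaclovsky
\cite[Thm.~1.1]{Via26b} has found complex structures with $a(X)=0$ and
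a $\C^*$-action on $S^6$ and on all connected sums of copies of
$S^3\times S^3$. For torus fibrations on $S^6$ there is no bound at
all, see section~\ref{remarks}. The value $b_3=2$ has to be excluded,
since the Calabi--Eckmann threefolds are homogeneous.

If $X$ is diffeomorphic to $S^6$, then its blow-up in a point is
diffeomorphic to $\PP_3$, and two points have isomorphic blow-ups only
if they lie in the same $\Aut(X)$-orbit \cite[\S1]{HKP00}. Using the
word ``family'' for the orbit space, as is done there, we obtain

\begin{cor}
The point blow-ups of any complex structure $X$ on $S^6$ form a family
of complex structures on $\PP_3$ of dimension at least $1$. The
dimension is at least $2$ unless $X$ is fibred in tori over $\PP_1$.
\end{cor}

\section{Setup and general results}

\subsection{Setup and outline of proof}

Throughout, $X$ is as in theorem~\ref{main}. Curves in $X$ are compact,
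and a \emph{surface} in $X$ is an irreducible compact hypersurface. The
letter $\sigma$ denotes a local equation of the surface at hand, and
$\varphi_u$, $u\in\C$, the flow of a vector field $V$. If $a(X)=0$,
there are only finitely many surfaces in $X$ \cite{Kra75}.

In section~\ref{surfaces} we show that a vector field has a zero which
lies either on no surface or on a Moishezon surface of a special kind.
Section~\ref{weights} determines the weights at zeros of the second
type. This settles the case $a(X)>0$ in section~\ref{fibred} and the
existence of $(\C^*)^2$-actions in section~\ref{torus}. If $a(X)=0$,
two vector fields give a foliation of codimension one. Zeros of the
first type are dealt with in section~\ref{azero} by compactifying a
separatrix. Zeros of the second type are dealt with in
section~\ref{formal} by means of a closed $1$-form on the formal
neighborhood of the surface.

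Since $b_2=b_4=0$, Riemann--Roch gives for every vector bundle $E$ and
every line bundle $P$ on $X$
\begin{equation}\label{RR}
2\chi(E)=c_3(E)=c_3(E\otimes P),\qquad\text{while}\quad
c_3(X)=2-b_3\neq0.
\end{equation}
All line bundles are numerically trivial. This has the following
immediate consequences.

\begin{lem}\label{basic}
A connected curve which meets a surface $S$ is contained in $S$. If $S$
is Moishezon, then a non-zero section of $P|_S$ has no zeros. In this
case $S$ meets no other surface, and a section of $TX\otimes P$ with a
zero on $S$ is tangent to $S$. \qed
\end{lem}

\subsection{Circle actions and periods}

Fix a nowhere vanishing smooth section $\mu$ of a power $K_X^n$, $n>0$,
and put $J(g,x)=(g^*\mu/\mu)(x)$ for $g\in\Aut(X)$. The next proof is
the rigidity argument of \cite{Kos70,Hat85}.

\begin{lem}\label{circle}
At each fixed point of a $\C^*$-action on $X$ the sum of the weights is
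zero. Along any loop in $\Aut^0(X)$, the function $J(\cdot,x)$ has
winding number zero.
\end{lem}

\begin{proof}
The winding number along $S^1\subset\C^*$ does not depend on $x$. Hence
the sum $s$ of the weights is the same at all fixed points. With a
suitable sign convention, the holomorphic Lefschetz formula reads
$$
\sum_{p,q}(-1)^{p+q}\,p\operatorname{tr}\bigl(t\,|\,H^q(\Omega^p_X)\bigr)
=\text{const}+\sum_F\chi_{top}(F)\sum_w\frac1{1-t^w}.
$$
Here $F$ runs over the fixed components and $w$ over their normal
weights. The left side is a Laurent polynomial and the right side is
bounded at $0$ and $\infty$, so both are constant. For $t=e^u$ the
coefficient of $u$ on the right is $-s\,c_3(X)/12$. Thus $s=0$. Finally,
a loop in a connected Lie group is homotopic to a homomorphism from
$S^1$.
\end{proof}

A \emph{period} of $V$ is a number $u\neq0$ such that $\varphi_u(x)=x$
for some $x$ with $V(x)\neq0$.

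\begin{lem}\label{periods}
A vector field has at most countably many periods.
\end{lem}

\begin{proof}
The analytic set $\{\varphi_u(x)=x\}\subset\C\times X$ is proper over
$\C$, so each of its irreducible components maps to a point or onto
$\C$. A component of the second kind on which $V\not\equiv0$ would give
arbitrarily small periods. This is impossible for a Lipschitz vector
field \cite{Yor69}.
\end{proof}

\subsection{Topology of the complement of a surface}

\begin{lem}\label{inoue}
Let $S\subset X$ be a surface and $X\setminus S\to F$ a holomorphic
homotopy equivalence onto a smooth compact surface with $c_2(F)=0$.
Then $b_1(F)=1$, $b_2(F)=0$, and $F$ contains a curve.
\end{lem}

\begin{proof}
By duality $H_1(X\setminus S,\R)\cong H^4(S,\R)=\R$, generated by a
meridian of $S$. This gives the Betti numbers. If $F$ has no curves, it
is an Inoue surface by Bogomolov's theorem \cite{Tel94}. Its universal
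cover is then $\mathbb H\times\C$, and $\pi_1(F)$ acts on $\mathbb H$
by real affine maps $w\mapsto\alpha w+\beta$, where $\log\alpha$ is a
non-zero homomorphism. So the meridian acts as a hyperbolic element.
But the meridian has arbitrarily short representatives in the
Poincar\'e metric of a punctured disc transversal to $S$. This
contradicts the Schwarz lemma.
\end{proof}

\section{Surfaces in $X$ and zeros of vector fields}\label{surfaces}

\begin{notation}
For a surface $S\subset X$, let $\tilde S$ be the normalization and
$\nu:\hat S\to S$ the minimal resolution of $\tilde S$. Then
$K_{\hat S}+R=\nu^*\omega_S\equiv0$, where $R$ is an effective divisor
whose image in $\tilde S$ is the conductor.
\end{notation}

\subsection{Moishezon surfaces}

Let $S$ be Moishezon. If $R\neq0$, then $\hat S$ is rational, or it is
ruled over a curve of positive genus and $R$ has degree $2$ on the
fibres. We call $S$ \emph{special} if $\hat S$ is rational, or if it is
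irrational ruled and the horizontal part of $R$ is twice a section. For
normal $S$, compare the next lemma with \cite[5.3]{Pet26}.

\begin{lem}\label{tame}
A Moishezon surface $S$ which is not special has normal crossings.
Moreover $\chi(\cO_{\hat S})=0$, and $T\hat S(-\log R)$ is an extension
of numerically trivial line bundles.
\end{lem}

\begin{proof}
We have $\chi(\cO_S)=0$ by \eqref{RR}. If $R=0$, then $S$ has Du Val
singularities and $\chi(\cO_{\hat S})=0$. So $\hat S=S$ is abelian or
bielliptic, and we are done.

Otherwise $\hat S$ is irrational ruled and the horizontal part $R_h$ is
reduced. A component $C$ of $R_h$ satisfies $2p_a(C)-2=-(R-C).C\leq0$.
Hence $C$ is smooth elliptic and disjoint from $R-C$, and the base is
elliptic. The vertical part $R_v$ now has $\chi(\cO_{R_v})=0$ by
adjunction and $h^1(\cO_{R_v})=0$ because it lies in fibres. So
$R_v=0$.

Thus the conductor $\tilde N\subset\tilde S$ is a disjoint union of
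reduced elliptic curves in the smooth locus. It follows that $S$ is
nodal in codimension one and is obtained from $\tilde S$ by gluing along
an involution $\iota$ of $\tilde N$ \cite[5.3]{Kol13}. Therefore
$$
0=\chi(\cO_S)=\chi(\cO_{\tilde S})+\chi(\cO_{\tilde N/\iota}).
$$
Both summands are non-negative. So no component of $R$ is contracted
and $\iota$ is free, whence $S$ has normal crossings along
$N=\tilde N/\iota$. The normal bundle of $N$ in $X$ has degree $0$, and
this says $R^2=0$. Hence $K_{\hat S}^2=0$, so $\hat S$ is a
$\PP_1$-bundle and equals $\tilde S$. Since $R$ is \'etale over the
base, the relative tangent sequence gives the last assertion.
\end{proof}

\subsection{Non-algebraic surfaces}

\begin{lem}\label{nonalg}
Let $s$ be a section of a vector bundle on $X$ whose zero set has
dimension at most $1$. Let $B$ be a connected component of the zero set
which meets a non-Moishezon surface $S$. Then $B$ is a smooth elliptic
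curve, and every vector bundle on $X$ is semistable of degree $0$ on
$B$.
\end{lem}

\begin{proof}
By lemma~\ref{basic}, $B\subset S$. The intersection form on
$NS(\hat S)$ is negative semidefinite, and every bundle of rank $r$ on
$\hat S$ satisfies $2rc_2\geq(r-1)c_1^2$ \cite{BL87}. Hence $\ch_2\leq0$
for torsion free sheaves, with equality only for locally free ones. For
bundles $E$ on $X$ we have $\ch_2(\nu^*E)=0$, so every quotient $Q$ of
$\nu^*E$ has $\ch_2(Q)\geq0$.

Let $C\subset\hat S$ be an irreducible curve of geometric genus $g$
which is not contracted by $\nu$. Let $Q$ be the image of
$\nu^*\Omega^1_X$ in the canonical sheaf of the normalization of $C$.
Then
$$
0\leq\ch_2(Q)=\chi(Q)+\tfrac12K_{\hat S}.C\leq g-1+\tfrac12K_{\hat S}.C.
$$
By adjunction also $K_{\hat S}.C\geq2g-2$. So $K_{\hat S}.C\geq0$. In
case of equality $C$ is smooth elliptic, $C^2=0$, and $\nu|_C$ is an
immersion. Contracted curves have $K_{\hat S}.C\geq0$ by minimality.

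Let $A$ be the zero divisor of $\nu^*s$. The quotient by $\cO(A)$ is
torsion free, so it has $\ch_2=0$ and is locally free. Thus $A^2=0$,
and $\nu^*s$ has no further zeros. By semidefiniteness $A$ is orthogonal
to $NS(\hat S)$. Hence all components of $A$ have $K_{\hat S}.C=0$, and
no connected component is contracted. We conclude that $\nu^{-1}(B)$
consists of elliptic curves $C$ as above. Since $C^2=0$, each of them
meets no other curve of $\hat S$.

So at a point of $B$, each local branch of $S$ contains exactly one
branch of a compact curve, and this is smooth. Two local branches of
$S$ meet along a part of the compact curve $\operatorname{Sing}S$, so
they contain the same one. Hence $B$ is smooth and $C\to B$ is \'etale.
Finally, a quotient $Q$ of $\nu^*E|_C$ has $\deg Q=\ch_2(Q)\geq0$.
\end{proof}

\subsection{Localization of the Euler number}

\begin{prop}\label{zeros}
Every vector field $V\neq0$ has a zero which lies either on a special
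surface or on no surface at all.
\end{prop}

\begin{proof}
Suppose not. Let $D$ be the zero divisor of $V$ and $V'$ the induced
section of $TX(-D)$. Let $Y$ be the union of the Moishezon surfaces
which contain a zero of $V'$. By lemma~\ref{basic} these are disjoint
and finite in number, and $V'$ is tangent to them. None of them is
special. So $V'$ is a section of the vector bundle
$\cE=TX(-\log Y)(-D)$. By lemma~\ref{tame}, the residue sequence and
\eqref{RR}, we have $c_3(\cE)=c_3(X)$.

On each $S\subset Y$, the field $V'$ induces a non-zero section of a
numerically trivial twist of $T\hat S(-\log R)$. By lemma~\ref{tame}
such a section has no zeros. So the zeros of $V'\in H^0(\cE)$ lie on
non-Moishezon surfaces. They form disjoint elliptic curves $B$ as in
lemma~\ref{nonalg}.

Consider the coherent sheaves supported on $B$ which have $\chi=0$ and
no subsheaf with $\chi>0$. This class is closed under kernels, cokernels
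and extensions. The conormal bundle of $B$ and its symmetric powers are
semistable of degree $0$, so the class contains
$\Lambda^i\cE^*\otimes\cO_X/I_B^k$ for all $i,k$. By the Artin--Rees
lemma, the homology near $B$ of the Koszul complex of $V'$ is the image
of its homology modulo $I_B^{l}$ in its homology modulo $I_B^k$, for
$l\gg k\gg0$. Hence all Koszul homology sheaves have $\chi=0$, and
$$
0=\sum(-1)^i\chi(\Lambda^i\cE^*)=c_3(\cE).
$$
This contradicts \eqref{RR}.
\end{proof}

\section{Weights along a Moishezon surface}\label{weights}

Let $V$ be a vector field with a zero on a Moishezon surface $S$. Let
$\pi:X'\to X$ be the functorial log resolution of $(X,S)$. The
components $E_i$ of $\Delta=\pi^{-1}(S)$ are projective, and $V$ lifts
to a vector field tangent to them.

A vector field with a zero on a projective manifold lies in the Lie
algebra of a linear algebraic group of automorphisms \cite{Lie78}. It
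then has a zero on every invariant subvariety. Zeros lift to blow-ups in
invariant smooth centres and $\Delta$ is connected, so $V$ has a zero on
every $E_i$.

On $E_i$ the pull-backs of $\cO(S)$ and $K_X$ are unitary flat. The
action of $V$ on them differs from the flat derivative by a constant.
It follows that
$$
\kappa=(V\sigma/\sigma)(x)\qquad\text{and}\qquad
\delta=\operatorname{tr}DV(x)
$$
do not depend on the zero $x\in S$ of $V$.

\begin{notation}
Write $\pi^*S=\sum N_iE_i$ and $K_{X'}=\pi^*K_X+\sum(A_i-1)E_i$. Put
$c=\min A_i/N_i>0$ and $a_i=A_i-cN_i\geq0$. Call $E_i$ \emph{essential}
if $a_i=0$. At a zero of $V$ on $\Delta$, let $w_i$ be the three
eigenvalues of $V$. Those normal to a component of $\Delta$ carry its
index. For the others put $N_i=0$ and $a_i=1$. Then
\begin{equation}\label{sums}
\sum N_iw_i=\kappa,\qquad\sum a_iw_i=\delta-c\kappa.
\end{equation}
\end{notation}

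The pairing of strata in the next proof is modelled on Koll\'ar's
$\PP_1$-links of minimal log canonical centres \cite[\S4.4]{Kol13}.

\begin{prop}\label{kappa}
We have $\kappa=\delta=0$.
\end{prop}

\begin{proof}
Let $r$ be the largest number of essential components through a point.
Let $Z$ be a connected component of an intersection of $r$ of them. By
adjunction
$$
K_Z+\sum_{E_j\not\supset Z}(1-a_j)E_j|_Z=\pi^*(K_X+cS)|_Z,
$$
and $a_j>0$ for all $E_j$ in the sum which meet $Z$. So a flat metric on
the right side defines a measure of finite mass on $Z$, with positive
density almost everywhere. The flow multiplies it by
$|e^{(\delta-c\kappa)u}|^2$. Hence $\delta=c\kappa$ and the measure is
invariant. For general $\theta\in\C$, every real trajectory of $\theta V$
on $Z$ converges to a zero. Poincar\'e recurrence now gives $V|_Z=0$. In
particular the $r$ normal eigenvalues $w_i(Z)$ are constant along $Z$.

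Suppose $r=1$ and $\kappa\neq0$. Then $V$ vanishes on a divisor with
non-zero normal eigenvalue, so a multiple of $V$ generates a
$\C^*$-action. Lemma~\ref{circle} gives $c\kappa=\delta=0$, a
contradiction.

Suppose $r\geq2$. Consider a pair $(Z,i)$ with $w_i(Z)\neq0$. Let
$Z'\supset Z$ be the component of the intersection of the other $r-1$
essential divisors through $Z$. On $Z'$ the field $V/w_i(Z)$ generates
an effective algebraic $\C^*$-action with source $Z$. At its sink the
non-zero eigenvalues of $V|_{Z'}$ are negative multiples of $w_i(Z)$.
Since $\sum a_jw_j=0$, they all belong to essential components. By
maximality of $r$ there is only one of them, say $w_k$. So the sink is
a stratum $Z^*$ of the same kind as $Z$, and $w_k(Z^*)=-w_i(Z)$ by
effectivity. The pairs $(Z,i)$ and $(Z^*,k)$ cancel in the sum
$$
\sum_Z\frac{\kappa}{\prod_{E_j\supset Z}N_j}
=\sum_{(Z,i)}\frac{w_i(Z)}{\prod_{E_j\supset Z,\;j\neq i}N_j}.
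$$
Hence $\kappa=0$.
\end{proof}

\begin{prop}\label{affine}
There is no vector field $W\neq0$ tangent to $S$ with $[V,W]=W$.
\end{prop}

\begin{proof}
Let $o_i$ be the order along $E_i$ of $W$ as a section of
$TX'(-\log\Delta)$. Choose $E$ among the essential components so that
$\rho=o_E/N_E$ is minimal. Take $\theta$ general with
$\operatorname{Re}\theta>0$. The sink of the semisimple part of
$\theta V|_E$ contains a zero $x$ of $V$. The non-zero eigenvalues $w_k$
on $T_xE$ have $\operatorname{Re}\theta w_k<0$. By \eqref{sums} they
all belong to essential components. In particular $V$ acts nilpotently
on the fibre of $TX'(-\log\Delta)$ at $x$.

Divide $W$ by the equation of $\sum o_iE_i$, restrict to $E$, and take
the term of lowest order at $x$. The relation $[V,W]=W$ gives
$$
1=\sum o_iw_i+\sum e_kw_k=\sum(o_i-\rho N_i)w_i+\sum e_kw_k
$$
with integers $e_k\geq0$, where the $w_k$ are eigenvalues on $T_xE$. The
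right side is a non-negative combination of such eigenvalues. So
$\operatorname{Re}\theta\leq0$, a contradiction.
\end{proof}

\section{The case where $a(X)>0$}\label{fibred}

In this section we assume $a(X)>0$ and $h^0(TX)>0$. The algebraic
reduction and its fibres are studied in \cite{CDP98,CDP20,LRS}. In our
situation the facts which are needed have short direct proofs.

\begin{lem}\label{reduction}
We have $a(X)=1$, and the algebraic reduction is a holomorphic map
$f:X\to\PP_1$ with connected fibres. Every surface lies in a fibre, and
every special surface is the support of a fibre.
\end{lem}

\begin{proof}
Every point lies on a surface, so proposition~\ref{zeros} gives a
special surface $S$. Since $b_1=0$, Stein factorization provides a
meromorphic function $f$ whose pencil has connected members. By
lemma~\ref{basic}, a member which meets $S$ is supported on $S$. So the
pencil has no base points, and $S$ is a fibre. Any other surface misses
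$S$ and therefore lies in a fibre. Consequently all meromorphic
functions come from $\PP_1$.
\end{proof}

We note a consequence. If a line bundle $P$ has a non-zero section on
uncountably many fibres, then $f_*P\neq0$. So some
$P\otimes f^*\cO(k)$ has a non-zero section, whose divisor is vertical.
Hence
\begin{equation}\label{trivial}
\text{such a $P$ is trivial on the general fibre.}
\end{equation}
Note also that a smooth fibre $F$ has $c_2(F)=0$ and $K_F\equiv0$.

\begin{prop}\label{vertical}
Every vector field $V$ is tangent to the fibres of $f$.
\end{prop}

\begin{proof}
Suppose that the induced field $f_*V$ on $\PP_1$ is not zero. By
proposition~\ref{zeros}, $V$ has a zero on a special surface $S$. Since
$\kappa=0$, the field $f_*V$ has a double zero at $f(S)$. Its flow
therefore identifies $X\setminus S$ with $F\times\C$. By
lemma~\ref{inoue} we have $b_1(F)=1$ and $b_2(F)=0$, and there is a
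curve $C\subset F$.

Write $\cO(kS)=\exp\alpha$ with $k>0$ and $\alpha\in H^1(\cO_X)$. On
$X\setminus S$, the class $\alpha$ comes from an integral class which is
non-zero on the meridian. So $\alpha|_F$ spans $H^1(\cO_F)=\C$. Hence
for suitable $a\in\C$ and $l>0$, the bundle $\exp(a\alpha)$ restricts to
$\cO_F(lC)$ on all fibres of $F\times\C$. This contradicts
\eqref{trivial}.
\end{proof}

\begin{prop}\label{tori}
If $h^0(TX)\geq2$, then the general fibre of $f$ is a torus.
\end{prop}

\begin{proof}
Suppose not, and let $F$ be a very general fibre. By \eqref{trivial},
applied to the powers of $K_X$, it is neither properly elliptic nor a
Hopf surface. By classification \cite{BHPV04,Tel94} it is bielliptic, a
Kodaira surface or an Inoue surface. For these $h^0(TF)\leq1$, and every
non-zero vector field has a period. So there are vector fields $V$ and
$hV$ on $X$, with $h$ a non-constant rational function on $\PP_1$. For
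very general $t$, the value $h(t)$ is the quotient of a period of $V$ by
a period of $hV$. This contradicts lemma~\ref{periods}.
\end{proof}

This proves theorem~\ref{main}(1) in the case $a(X)>0$.

\section{Elimination of $\C^*\times\C^*$-actions}\label{torus}

The following removes the hypotheses from the
$\C^*\times\C^*$-action argument of \cite{HKP00}. The local model which
appears in the proof is Mumford's hexagonal degeneration, familiar from
\cite{AC26,Eng26}.

\begin{prop}\label{notorus}
$\Aut(X)$ contains no subgroup $S^1\times S^1$.
\end{prop}

\begin{proof}
Otherwise $T=(\C^*)^2$ acts. At a fixed point the weights
$\chi_1,\chi_2,\chi_3$ generate the character group, and their sum is
zero by lemma~\ref{circle}. So the fixed points are isolated. Their
number is $2-b_3\neq0$. Hence $X$ is a rational homology sphere and
there are two fixed points $p,q$. The fixed set of any circle is again
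a rational homology sphere \cite{Bre72}. It is therefore $\{p,q\}$ or
one of three smooth rational curves joining $p$ and $q$. The weights at
$q$ are $-\chi_i$.

\emph{Step 1: compact orbits.} Let $x$ and $y$ be linearizing
coordinates at $p$ and $q$, and put $t=x_1x_2x_3$. The chart at $p$
extends to an equivariant local biholomorphism
$\psi_p:\{|t|<\varepsilon\}\to X$, and likewise at $q$. By
equivariance, the transition map along the $i$-th curve has the form
$$
\Phi_i:\qquad y_i=u_{ii}(t)/x_i,\qquad y_j=t\,u_{ij}(t)/x_j\quad(j\neq i),
$$
with units $u_{ij}$. For small $t$ it is defined on $\{x_i\neq0\}$, and
$\psi_q\Phi_i=\psi_p$. The composition
$$
\Phi_2^{-1}\Phi_3\Phi_1^{-1}\Phi_2\Phi_3^{-1}\Phi_1
$$
is defined near the orbit $\{x_3=0,\ x_1x_2\neq0\}$. It preserves this
orbit and the map $\psi_p$. Now $\psi_p$ is injective on $\{x_3=0\}$,
because $T$ contracts this plane to $0$. So the composition is the
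identity.

This means that $g=\Phi_3^{-1}\Phi_1$ and $g'=\Phi_3^{-1}\Phi_2$
commute. In multi-index notation
$$
g(x)=t^{b}v(t)\,x,\qquad g'(x)=t^{b'}v'(t)\,x,\qquad
b=(1,0,-1),\quad b'=(0,1,-1),
$$
where $v,v'$ are triples of units. Let $h,h'$ be the induced maps on the
$t$-line. Commutativity says that
$$
(h/t)^{b'}(h'/t)^{-b}=\frac{v\circ h'}{v}\cdot\frac{v'}{v'\circ h}.
$$
If $h\equiv h'\equiv t$ modulo $t^k$, then the right side is $1$ modulo
$t^k$, so $h\equiv h'\equiv t$ modulo $t^{k+1}$. By induction
$h=h'=t$. Thus $g,g'$ act on each orbit $\{t=\text{const}\neq0\}$ as
generators of a cocompact lattice in $T$. The images of these orbits
are infinitely many surfaces in $X$. Hence $a(X)>0$, and they are fibres
$F$ of the map $f$ of lemma~\ref{reduction}.

\emph{Step 2: the contradiction.} Let $S$ be the reduced fibre through
$p$, and let $\lambda\in H^1(X\setminus S,\R)$ be the linking number
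with $S$. It is non-zero on $F$, since $H_1(F,\R)$ surjects onto
$H_1(X\setminus S,\R)$ for a fibration over $\C$ with connected fibres.
The compact torus $T_c\subset T$ acts locally freely on $X\setminus S$.
As $t$ is invariant, $\lambda$ vanishes on the $T_c$-orbits and is
represented by a basic form. Let $(\theta_1,\theta_2)$ be a connection
form. The forms $\lambda\wedge d\theta_a\wedge\theta_1\wedge\theta_2$
are closed, so their integrals over the boundary of a tube around $S$
vanish.

For small $\varepsilon'$, the manifold
$M=\{|t|=\varepsilon'\}/\langle g,g'\rangle$ represents a non-zero
multiple of this boundary. It is a $T_c$-bundle over
$(\R^2/\Z^2)\times S^1$. By the formulas for $g$ and $g'$, its Chern
classes are $\beta_a\cup[d\arg t]$, where $\beta_1,\beta_2$ is a basis
of $H^1(\R^2/\Z^2,\R)$. We get $\lambda\cup\beta_a\cup[d\arg t]=0$ for
$a=1,2$. Hence $\lambda|_F=0$, a contradiction.
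\end{proof}

Part (1) of theorem~\ref{main} implies that $\Aut^0(X)$ is Abelian. So
part (2) will follow from it and from proposition~\ref{notorus}. It
remains to prove corollary~\ref{bound}.

\section{The case where $a(X)=0$}\label{azero}

From now on assume that $a(X)=0$ and $h^0(TX)\geq2$. Choose a
$2$-dimensional subalgebra $\fg\subset H^0(TX)$ with basis $V_1,V_2$,
and let $G\subset\Aut(X)$ be the corresponding connected Lie subgroup.
If $G$ is Abelian, then $G\cong\C^2$ or $\C\times\C^*$ by
proposition~\ref{notorus}. Otherwise $\fg$ has a basis $H,W$ with
$[H,W]=W$, and the centre of $G$ is generated by $z=\exp(2\pi iH)$. In
this case either $G$ is simply connected or a multiple of $H$ generates
a $\C^*$-action.

\begin{notation}
Since $a(X)=0$, we have $V_1\wedge V_2\not\equiv0$. So $\fg$ defines a
foliation $\cF$ of codimension one. Let $\Sigma$ be the union of
$\{V_1\wedge V_2=0\}$ and the finitely many surfaces in $X$. It is
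$G$-invariant. By lemma~\ref{basic}, each connected component of
$\Sigma$ is a union of surfaces or has dimension at most $1$. Components
of the second kind will be called \emph{small}.
\end{notation}

\subsection{Isotropy groups}

The first lemma is a variant of the normalizer arguments of
\cite{HKP00}.

\begin{lem}\label{free}
All but countably many orbits in $X\setminus\Sigma$ are free. If $G$ is
Abelian, all of them are free.
\end{lem}

\begin{proof}
Let $g\neq1$. Outside $\Sigma$, its fixed set has dimension at most $1$
and is invariant under the centralizer of $g$. This settles the Abelian
case. In general the centralizer has positive dimension, so the fixed
set meets only finitely many $G$-orbits outside $\Sigma$. Every element
of a non-Abelian $G$ is conjugate to some $\exp(uH)$ or $z^k\exp W$. By
lemma~\ref{periods}, only countably many of these have a fixed point
outside $\Sigma$.
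\end{proof}

\begin{lem}\label{nondic}
Let $G$ be Abelian or simply connected. Let $\pi:U'\to U$ be a
composition of blow-ups, possibly empty, of an open set $U\subset X$.
Then every hypersurface $E\subset U'$ with $\pi(E)\subset\Sigma$ is
invariant under $\pi^*\cF$.
\end{lem}

\begin{proof}
We may assume that $\pi(E)\subset\{V_1\wedge V_2=0\}$, since elsewhere
$\Sigma$ is a union of leaves. Suppose that $E$ is not invariant. At a
general point of $E$ choose coordinates with $E=\{y=0\}$ in which the
leaves are the level sets of a coordinate $\zeta$. The function
$$
j=\mu\bigl((V_1\wedge V_2\wedge\pi_*\partial_\zeta)^{\otimes n}\bigr)
$$
is a positive power of $y$ times a smooth unit. So it has positive
winding number along a small loop around $E$ on which $\zeta$ is
constant.

By lemma~\ref{free} we may take this loop in a free orbit. It is then of
the form $g(\theta)x_0$ for a loop $g(\theta)$ in $G$. Near $x_0$ the
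maps $g(\theta)$ preserve $\zeta$. Hence
$$
j(g(\theta)x_0)=J(g(\theta),x_0)\,
(\det\operatorname{Ad}g(\theta))^{-n}\,j(x_0).
$$
The first factor has winding number zero by lemma~\ref{circle}, and the
second by the assumption on $G$. This is a contradiction.
\end{proof}

\subsection{Small components}

The remaining group needs a separate argument.

\begin{lem}\label{arcs}
Let $\C^*$ act on $X$, and let $W\neq0$ be a vector field with
$t_*W=t^wW$, $w>0$. Let $Z$ be a connected component of $\{W=0\}$ with
$\dim Z\leq1$. Then $Z$ contains no fixed point of $\C^*$.
\end{lem}

\begin{proof}
Suppose that it does. In linearizing coordinates at such a point, put
$\Psi^0(y,b)=yb$. Here $y$ is small, and $b$ ranges over a ball in
$(\C^*)^3$ which we shrink whenever necessary. For rational $s>0$ put
$\Psi^s=y^{-s}\cdot\Psi^0$, using the action and a root of $y$. We
regard $\Psi^s$ as a family of open embeddings of the ball. Since
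$(\Psi^0)^*W$ is bounded, $(\Psi^s)^*W=O(y^{ws})$.

Call $s$ \emph{good} if $\Psi^s$ extends holomorphically to $y=0$, its
Jacobian with respect to $b$ has order $3$ in $y$, and the points
$\Psi^s(0,b)$ lie in $Z$ and are not fixed. Choose $k$ such that $I_Z^k$
lies in the ideal of the components of $W$. If $s$ is good, then
$W\circ\Psi^s=O(y^{ws})$. So functions vanishing on $Z$ have order at
least $ws/k$ along $\Psi^s$. At a non-fixed point $Z$ is a smooth
curve, so that $3\geq2ws/k$. Thus the good numbers are bounded.

Let $s$ be good or zero. The curves in $Z$ contain fixed points, so
$x_\infty=\lim_{t\to\infty}t\cdot\Psi^s(0,b)$ exists and is a fixed
point in $Z$. Extend a linearizing chart at $x_\infty$ equivariantly,
and let $w_j$ be its weights. In this chart $\Psi^s=(y^{m_j}u_j)_j$
with units $u_j$. By lemma~\ref{circle}, $\sum w_j=0$, so some $w_j$ is
positive. The coordinates of positive weight vanish on the orbit of
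$\Psi^s(0,b)$. For them $m_j>0$ and $m_j\geq ws/k$. Put
$$
s'=s+\min_{w_j>0}m_j/w_j.
$$
Then $\Psi^{s'}$ extends to $y=0$. Its values there are non-fixed zeros
of $W$ whose orbits tend to $x_\infty$, so they lie in $Z$. The order of
the Jacobian is unchanged because $\sum w_j=0$. Hence $s'$ is good.
Since only finitely many weights occur, iteration gives good numbers
which grow geometrically. This is a contradiction.
\end{proof}

For the other groups we use the separatrix theorem of Cano and Cerveau
\cite[Part~IV]{CC92}, combined with reduction of singularities along a
compact set \cite{Can04}; see also \cite[\S4]{CM19}. In the context of
$\C^2$-actions this route to separatrices is due to Rebelo and Reis
\cite{RR13}.

\begin{thm}\label{CC}
Consider a foliation of codimension one on a threefold, and a compact
connected component $C$ of its singular set. Suppose that for every
sequence of blow-ups with centres over $C$, all exceptional divisors are
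invariant. Then some neighborhood of $C$ contains a closed invariant
hypersurface which meets $C$.
\end{thm}

\begin{prop}\label{small}
A small component $C$ of $\Sigma$ contains no fixed point of $G$. It is
therefore an elliptic curve on which $G$ acts transitively.
\end{prop}

\begin{proof}
If $G$ is neither Abelian nor simply connected, apply lemma~\ref{arcs}.
In the other cases we show that $C$ cannot exist. By lemma~\ref{nondic}
and theorem~\ref{CC}, a neighborhood $U$ of $C$ with $U\cap\Sigma=C$
contains an irreducible closed invariant hypersurface $Y$ which meets
$C$. Then $Y\setminus C$ is an open subset of one orbit $O=G/\Gamma$.

We claim that $O$ has exactly one end. For Abelian $G$ this follows from
lemma~\ref{free}. Otherwise, the set of periods of $W$ is invariant
under scaling, so it is empty by lemma~\ref{periods}. Thus $\Gamma$
meets the commutator group $\exp(\C W)$ trivially and is Abelian. Either
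it lies in a conjugate of $\exp(\C H)$, or it lies in
$\langle z\rangle\exp(\C W)$ and is cyclic. In both cases
$\Gamma\cong\Z^k$ with $k\leq2$. As $G$ is contractible, $O$ is
non-compact and $H^1_c(O)=H_3(O)=0$. This proves the claim.

Let $U_1\Subset U$ be a smaller neighborhood of $C$. The set
$A=(Y\cap\overline U_1)\setminus C$ is closed in $O$. It is not compact,
but it has compact boundary. So $O\setminus A$ is relatively compact in
$O$. Therefore $O\cup(Y\cap C)$ is a compact surface in $X$ which meets
$C$. This is impossible, since $C$ is small.
\end{proof}

\begin{cor}\label{reduce}
There is a special surface $S$ on which every $V\in\fg$ has a zero. The
group $G$ is Abelian.
\end{cor}

\begin{proof}
The elements of $\fg$ with a zero on a given small component form a
proper subspace. Those with a zero on a given special surface also form
a subspace, namely the annihilator of the holomorphic $1$-forms on a
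resolution. By proposition~\ref{zeros} these finitely many subspaces
cover $\fg$. This gives $S$, and proposition~\ref{affine} gives the
second assertion.
\end{proof}

\section{Elimination of the special surface}\label{formal}

Let $S$ be as in corollary~\ref{reduce}. It is a connected component of
$\Sigma$, and it is $\cF$-invariant by lemma~\ref{nondic}. The group
$G\cong\C^2$ or $\C\times\C^*$ acts freely on $X\setminus\Sigma$. For
all $V\in\fg$ we have $\kappa=\delta=0$.

\subsection{A closed formal $1$-form}

For a vector bundle $E$ on $X$, let $\widehat E$ be the sheaf on $S$
obtained by completing $E$ along $S$ and inverting $\sigma$. By
lemma~\ref{basic}, a non-zero global section of $\widehat P$, for a line
bundle $P$, is locally a power of $\sigma$ times a generator.

\begin{lem}\label{count}
We have $H^0(\widehat\cO)=\C$. If $H^0(\widehat K_X)=0$, then
$h^1(\widehat K_X)=1$.
\end{lem}

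\begin{proof}
From a non-constant section of $\widehat\cO$ we obtain, by subtracting a
constant or inverting, a section $g$ of order $k>0$. The equation
$g=\varepsilon$ is then a non-trivial formal deformation of the divisor
$kS$. So the Douady space has positive dimension at $kS$, and $X$
contains infinitely many surfaces. This contradicts $a(X)=0$.

For a line bundle $P$ which is trivial on $S$, let $\ell(P)$ be the
supremum of the $j$ such that $P$ is trivial on $jS$. This is a version
of Ueda's type \cite{Ued83}. If $\ell(P)=\infty$, then
$H^0(\widehat P)\neq0$. In particular $\ell(\cO(kS))$ is finite
whenever it is defined and $k\neq0$. Let $d\leq\infty$ be the order of
$\cO(S)|_S$. The kernel of
$\operatorname{Pic}((j+1)S)\to\operatorname{Pic}(jS)$ is a vector space.
Hence, if $d<\infty$, the number $\ell(P(idS))$ is the same for all
$i\in\Z$, with at most one exception.

Filter $\widehat K_X$ by the order along $S$. At level $k$ the spectral
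sequence starts with the groups $H^i(S,K_X(-kS)|_S)$. Let $e^i_k$ be
their dimensions. Then $e^0_k=1$ if $K_X(-kS)$ is trivial on $S$, and
$e^2_k=1$ if $\cO((k+1)S)$ is trivial on $S$. Otherwise these numbers
are zero. By \eqref{RR}, $e^1_k=e^0_k+e^2_k$.

A class of degree $0$ at level $k$ cancels a class of degree $1$ at
level $k+\ell(K_X(-kS))$, which is finite by assumption. By Serre
duality on the divisors $jS$, a class of degree $2$ at level $k\neq-1$
cancels a class of degree $1$ at level $k-\ell(\cO((k+1)S))$. The class
of degree $2$ at level $-1$ survives. The differentials have bounded
length, so the sequence converges.

If $d=\infty$, there are finitely many classes, and exactly one of
degree $1$ is left. If $d<\infty$, the $e^i_k$ have period $d$, and each
of the two shifts is constant for almost all $k$. Counting the classes
at the levels $-Nd\leq k<Nd$, for all large $N$, gives the same result.
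\end{proof}

\begin{cor}\label{theta}
There is a closed form $0\neq\Theta\in H^0(\widehat\Omega^1_X)$. For
$V\in\fg$ the function $\Theta(V)$ is constant.
\end{cor}

\begin{proof}
Contraction with $V_1\wedge V_2$ and with $\fg$ gives an equivariant
exact sequence
$$
0\to\widehat K_X\to\widehat\Omega^1_X\to\fg^*\otimes\widehat\cO\to0.
$$
If $\widehat K_X$ has a non-zero section, say of order $k$, then
$V\in\fg$ multiplies it by a constant. Evaluating at a zero of $V$, we
find that this constant is $\delta+k\kappa=0$. If there is no such
section, then $H^0(\widehat\Omega^1_X)$ injects into the trivial module
$\fg^*$, and it is non-zero by lemma~\ref{count}. In both cases we have
an invariant form $\Theta\neq0$. By lemma~\ref{count}, $\Theta(V)$ is
constant. Cartan's formula gives $i_{V_1}d\Theta=i_{V_2}d\Theta=0$, and
so $d\Theta=0$.
\end{proof}

Near $x\in S$, choose a convergent form with the same polar part as
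$\Theta$. Its differential is holomorphic, so by the Poincar\'e lemma we
may take it to be closed. The residue $\lambda$ of $\Theta$ is constant
along the connected manifold $S_{reg}$. Subtracting
$\lambda\,d\sigma/\sigma$ removes the local periods, and we obtain
\begin{equation}\label{local}
\Theta=\lambda\frac{d\sigma}\sigma+d\Bigl(\frac g{\sigma^m}\Bigr)
+\Theta_0.
\end{equation}
Here $g$ is holomorphic and $\Theta_0$ is a closed formal form without
poles. The minimal $m\geq0$ does not depend on $x$. If $m>0$, the
functions $g|_S$ define a non-zero section of $\cO(mS)|_S$, so $g$ is a
unit.

\subsection{The case where $\Theta$ defines the foliation}

\begin{prop}\label{caseone}
The form $\Theta$ does not vanish on all of $\fg$.
\end{prop}

\begin{proof}
Assume that it does.

\emph{Step 1: first integrals.} We claim that at every $x\in S$ there is
a formal power series $t=\sigma\cdot\text{unit}$ with
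$\Theta\wedge dt=0$. If $m>0$, solve
$\Theta=d(t^{-m})+\lambda\,dt/t$ by the implicit function theorem. If
$m=0$ and $\lambda\neq0$, solve $\Theta=\lambda\,dt/t$. Otherwise, since
$S$ is invariant, $\Theta=d(\sigma^kg_1)$, where $k-1$ is the order of
$\Theta$ along $S$. The leading term of $\Theta$ shows that the $g_1|_S$
converge and define a non-zero section of $\cO(-kS)|_S$. So $g_1$ is a
unit, and we take $t=\sigma g_1^{1/k}$.

By \cite[Thm.~A]{MM80}, a formal first integral which is not a power
becomes convergent after composition with a formal diffeomorphism of
$(\C,0)$. So we may assume that $t$ is holomorphic. As $t$ is reduced,
its Milnor fibres are connected, and $t$ is unique up to composition
with a germ of biholomorphism of $(\C,0)$.

\emph{Step 2: a second function.} Fix a non-zero holomorphic
homomorphism $\chi:G\to\C$. Choose a local section $s$ of $t$ through a
smooth point of $S$ near $x$. Each Milnor fibre lies in one free orbit.
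So $u(\gamma\cdot s(t))=\chi(\gamma)$ defines a holomorphic function $u$
on the complement of $S$ in a Milnor tube. Its differential along the
leaves is the form $\eta$ with $\eta(V)=d\chi(V)$ for $V\in\fg$. This
form is defined globally and is meromorphic.

On a log resolution the tube is covered by finitely many polydiscs in
which $t$ is a monomial. The level sets of a monomial in a polydisc have
boundedly many components, each of bounded intrinsic diameter.
Integrating $\eta$, we see that $u$ grows at most like a power of
$1/|t|$. So $u$ is meromorphic.

Let $-p$ be the order of $\eta$ along $S$. If $t^{k}u$ is holomorphic
and $k>p$, then $t^ku$ is constant on $S$. Subtracting a multiple of
$t^{-k}$ from $u$, we can then lower $k$. We arrive at a holomorphic
germ $v$ with $dv=t^p\eta$ along the leaves. It is non-constant on every
branch of $S$, and it is unique up to adding a function of $t$.
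Consequently the germs of pairs $(t,v)$ form a locally constant sheaf on
$S$.

\emph{Step 3: compact curves.} By step 2, $v$ continues to a
non-constant holomorphic function on the universal cover of $\hat S$.
Hence $\hat S$ is not rational. So it is ruled, and the horizontal part
of $R$ is $2C_0$ for a section $C_0$. This is the only horizontal curve
over $\operatorname{Sing}S$, because a contracted curve of positive
genus has $K_{\hat S}.C>0$ and so lies in $R$. The function $v$ is
constant on vertical curves and non-constant on $C_0$. Therefore
$\nu(C_0)$ is a curve, and no other curve is mapped onto it.

Let $x\in\nu(C_0)$ be general, and let $\Gamma\subset S$ be the image of
the rulings through the points of $\nu^{-1}(x)$. It is a bouquet of
spheres joined at $x$, so it is simply connected. Hence $(t,v)$ is a
holomorphic map from a neighborhood of $\Gamma$ in $X$ to $\C^2$, and
$\Gamma$ is a compact connected component of a fibre. Such a map is
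proper on a smaller neighborhood. Its nearby fibres with $t\neq0$ give
compact curves in free orbits. This is absurd, since $G$ is Stein.
\end{proof}

\subsection{The case where $\Theta$ is transversal}

\begin{prop}\label{casetwo}
There is no $V\in\fg$ with $\Theta(V)=1$.
\end{prop}

\begin{proof}
Assume that there is. If $m=0$ in \eqref{local}, then evaluation at a
zero of $V$ gives $1=\lambda\kappa=0$. So $m>0$. The local functions
$g/\sigma^m$ differ by holomorphic functions. A partition of unity gives
a smooth function $\psi$ on a punctured neighborhood of $S$ such that
each $\psi-g/\sigma^m$ is smooth across $S$. Note that $|\psi|\to\infty$
at $S$.

\emph{Step 1: the flow is almost a translation in $\psi$.} The functions
$V\psi$ and $\overline V\psi$ are smooth across $S$. Hence
$$
e(u,x)=\psi(\varphi_u(x))-\psi(x)-u
$$
extends continuously to $x\in S$. We show that it is bounded on
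$\C\times S$.

Let $S'\subset X'$ be the strict transform of $S$. Let $\vartheta$ be
the connection form, in the frame $1/\sigma$, of the unitary flat
connection on the pull-back of $\cO(S)$ to $S'$. Since $\kappa=0$, we
have $\vartheta(V)=-V\sigma/\sigma$. The local forms
$$
\beta=\bigl(d(\psi-g/\sigma^m)-\Theta_0\bigr)|_{S'}+\lambda\vartheta
$$
patch to a smooth closed form on $S'$, with $\beta(V)=V\psi-1$ and
$\beta(\overline V)=\overline V\psi$. So $e(u,x)$ is the integral of
$\beta$ along the orbit. Harmonic $1$-forms on $S'$ vanish along the
orbits, because $V$ has a zero. Only the exact part of $\beta$
contributes, and this proves boundedness.

Choose $C>0$ with $|e|\leq C/2$ on $\C\times S$, and put $T=100C$. By
continuity there is $\rho\geq T$ such that
\begin{equation}\label{step}
|e(u,x)|\leq C\qquad\text{if }|u|\leq T\text{ and }|\psi(x)|\geq\rho.
\end{equation}

\emph{Step 2: the quotient by the flow.} Let $M$ be the compact shell
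$\{2\rho\leq|\psi|\leq2\rho+2T\}$. By \eqref{step}, every point with
$|\psi|>2\rho$ can be moved into $M$ by the flow. So the saturation $B$
of $M$ is open, and $B\cup S$ is open as well.

Let $x\in M$ and $|\psi(x)+u|\geq|\psi(x)|$. Join $\psi(x)$ to
$\psi(x)+u$ by an arc of a circle about $0$, followed by a radial
segment. Follow this path with the flow, in steps of length $T$. The
length up to a point $\zeta$ of the path is at most $(\pi+1)|\zeta|$. By
\eqref{step} the accumulated error is at most
$|\zeta|/20+2C\leq|\zeta|/2$. In particular \eqref{step} remains
applicable throughout, and
$$
|\psi(\varphi_u(x))|\geq\tfrac12|\psi(x)+u|.
$$
Thus $\varphi_u(M)$ tends to $S$ as $u\to\infty$. It follows that
$B\cup S$ is compact, so that $B=X\setminus S$ and $\Sigma=S$. It also
follows that $\C$ acts properly, hence freely, on $X\setminus S$. The
quotient $F$ is a smooth compact surface.

\emph{Step 3: the contradiction.} A second generator of $\fg$ descends
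to a vector field on $F$ without zeros. So $c_2(F)=0$, and
lemma~\ref{inoue} shows that $b_1(F)=1$ and that $F$ contains a curve.
Either $F$ has finitely many curves, or it is elliptic over $\PP_1$. In
both cases some irreducible curve is invariant, and it must be an
elliptic orbit. Its preimage is a $G$-orbit in $X\setminus\Sigma$ with
fundamental group $\Z^2$. But this orbit is isomorphic to $\C^2$ or
$\C\times\C^*$.
\end{proof}

Propositions~\ref{caseone} and \ref{casetwo} contradict
corollary~\ref{theta}. This completes the proof of theorem~\ref{main}.

\section{Some further remarks}\label{remarks}

The case $h^0(TX)\geq2$ does occur on $S^6$. For $m\geq12$, Viaclovsky
\cite{Via26a} constructs torus fibrations $f:X_m\to\PP_1$ on $S^6$ with
$\deg R^2f_*\cO=2m-1$. Their critical fibres are one hexagonal
degeneration and two multiple fibres. Near the latter, $X_m$ is a free
cyclic quotient of a smooth family. In these local models one reads off
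that the contraction
$$
\det f_*T_{X_m/\PP_1}\otimes f_*\omega_{X_m/\PP_1}\to\cO_{\PP_1}
$$
vanishes at most at the two multiple fibres, and there to order at most
one. By duality $\deg f_*\omega_{X_m/\PP_1}=1-2m$. Hence
$\deg f_*T_{X_m/\PP_1}\geq2m-3$ and $h^0(TX_m)\geq2m-1$. So the bound
$h^0(TX)\leq2$ of \cite{HKP00} fails without the hypothesis $a(X)=0$.

For $a(X)=0$, theorem~\ref{main} leaves three possibilities for
$\Aut^0(X)$, namely $\C^*$, $\C$ and the trivial group. The first occurs
by \cite{Via26b}. We have not decided whether the other two do.

\begin{thebibliography}{BHPV04}

\bibitem[AC26]{AC26}
L.~Alp\"oge and Claude.
\newblock The $(3,4,\infty)$ modular family of 2-tori, completed at its
three special points, is a complex structure on $S^6$.
\newblock Preprint, \texttt{https://alpo.ge/s6.pdf}, 2026.

\bibitem[BL87]{BL87}
C.~B\u anic\u a and J.~Le Potier.
\newblock Sur l'existence des fibr\'es vectoriels holomorphes sur les
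surfaces non-alg\'ebriques.
\newblock {\em J. reine angew. Math.}, 378:1--31, 1987.

\bibitem[BHPV04]{BHPV04}
W.~Barth, K.~Hulek, C.~Peters, and A.~Van de Ven.
\newblock {\em Compact Complex Surfaces}.
\newblock Springer, second edition, 2004.

\bibitem[Bre72]{Bre72}
G.~Bredon.
\newblock {\em Introduction to Compact Transformation Groups}.
\newblock Academic Press, 1972.

\bibitem[CDP98]{CDP98}
F.~Campana, J.-P. Demailly, and T.~Peternell.
\newblock The algebraic dimension of compact complex threefolds with
vanishing second Betti number.
\newblock {\em Compos. Math.}, 112:77--91, 1998.

\bibitem[CDP20]{CDP20}
F.~Campana, J.-P. Demailly, and T.~Peternell.
\newblock Corrigendum to \cite{CDP98}.
\newblock arXiv:1904.11179.

\bibitem[Can04]{Can04}
F.~Cano.
\newblock Reduction of the singularities of codimension one singular
foliations in dimension three.
\newblock {\em Ann. of Math.}, 160:907--1011, 2004.

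\bibitem[CC92]{CC92}
F.~Cano and D.~Cerveau.
\newblock Desingularization of non-dicritical holomorphic foliations and
existence of separatrices.
\newblock {\em Acta Math.}, 169:1--103, 1992.

\bibitem[CM19]{CM19}
F.~Cano and B.~Molina-Samper.
\newblock Invariant surfaces for toric type foliations in dimension three.
\newblock arXiv:1905.00836.

\bibitem[Eng26]{Eng26}
P.~Engel.
\newblock Complex structures on $S^6$.
\newblock arXiv:2609.38442.

\bibitem[Hat85]{Hat85}
A.~Hattori.
\newblock $S^1$-actions on unitary manifolds and quasi-ample line bundles.
\newblock {\em J. Fac. Sci. Univ. Tokyo}, 31:433--486, 1985.

\bibitem[HKP00]{HKP00}
A.~Huckleberry, S.~Kebekus, and T.~Peternell.
\newblock Group actions on $S^6$ and complex structures on $\PP_3$.
\newblock {\em Duke Math. J.}, 102:101--124, 2000.

\bibitem[Kol13]{Kol13}
J.~Koll\'ar.
\newblock {\em Singularities of the Minimal Model Program}.
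\newblock Cambridge University Press, 2013.

\bibitem[Kos70]{Kos70}
C.~Kosniowski.
\newblock Applications of the holomorphic Lefschetz formula.
\newblock {\em Bull. London Math. Soc.}, 2:43--48, 1970.

\bibitem[Kra75]{Kra75}
V.~A. Krasnov.
\newblock Compact complex manifolds without meromorphic functions.
\newblock {\em Math. Notes}, 17:69--71, 1975.

\bibitem[LRS]{LRS}
C.~Lehn, S.~Rollenske, and C.~Schinko.
\newblock The complex geometry of a hypothetical complex structure on $S^6$.
\newblock arXiv:1912.09719.

\bibitem[Lie78]{Lie78}
D.~Lieberman.
\newblock Compactness of the Chow scheme: applications to automorphisms
and deformations of K\"ahler manifolds.
\newblock In {\em Lect. Notes Math.} 670, pages 140--186. Springer, 1978.

\bibitem[MM80]{MM80}
J.-F. Mattei and R.~Moussu.
\newblock Holonomie et int\'egrales premi\`eres.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup.}, 13:469--523, 1980.

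\bibitem[Pet26]{Pet26}
T.~Peternell.
\newblock Some remarks on the 6-dimensional sphere.
\newblock arXiv:2612.39073.

\bibitem[RR13]{RR13}
J.~Rebelo and H.~Reis.
\newblock Separatrices for $\C^2$ actions in 3-manifolds.
\newblock {\em Comment. Math. Helv.}, 88:677--714, 2013.

\bibitem[Tel94]{Tel94}
A.~Teleman.
\newblock Projectively flat surfaces and Bogomolov's theorem on class
$VII_0$ surfaces.
\newblock {\em Internat. J. Math.}, 5:253--264, 1994.

\bibitem[Ued83]{Ued83}
T.~Ueda.
\newblock On the neighborhood of a compact complex curve with
topologically trivial normal bundle.
\newblock {\em J. Math. Kyoto Univ.}, 22:583--607, 1983.

\bibitem[Via26a]{Via26a}
J.~Viaclovsky.
\newblock Combs and complex structures on the six-sphere.
\newblock arXiv:2610.10451.

\bibitem[Via26b]{Via26b}
J.~Viaclovsky.
\newblock K3 surfaces and the six-sphere.
\newblock arXiv:2612.35660.

\bibitem[Yor69]{Yor69}
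J.~A. Yorke.
\newblock Periods of periodic solutions and the Lipschitz constant.
\newblock {\em Proc. Amer. Math. Soc.}, 22:509--512, 1969.

\end{thebibliography}
\end{document}
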